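\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\co}{\mathsf{co}}

\title{Error Estimates and Hausdorff Stability\\
for Compensated Convex Approximations\\
of Sampled Functions: A Proof by Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the approximation theorem of Zhang, Crooks and Orlando for functions sampled on a compact set or outside a bounded open set. The estimates for uniformly continuous, Lipschitz and $C^{1,1}$ functions all follow from one comparison with a paraboloid, without any analysis of the points that generate a convex envelope. A second comparison proves stability in the Hausdorff distance. Both arguments improve on the original statements.
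\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification}: 41A05, 41A25, 52A41, 49J52}

\section{Introduction}

In this paper we reprove the main results of Zhang, Crooks and Orlando \cite{ZCO16} on the reconstruction of a bounded function $f:\R^n\to\R$ from its restriction $f_K$ to a non-empty closed set $K$. These are the approximation theorem, in its three forms \cite[Theorems 3.6, 3.7 and Corollary 3.9]{ZCO16}, and the accompanying stability theorem \cite[Theorems 4.10, 4.12 and Corollary 4.11]{ZCO16}.

\medskip\noindent
We begin with the construction. Let $\co[g]$ be the greatest convex minorant of $g$. For $\lambda>0$, Zhang's lower and upper compensated convex transforms \cite{Zha08} are
\begin{equation}\label{Eq.Tr}
 C^l_\lambda(g)=\co[\lambda|\cdot|^2+g]-\lambda|\cdot|^2,
 \qquad C^u_\lambda(g)=-C^l_\lambda(-g).
\end{equation}
In the first formula $g$ is bounded below and may take the value $+\infty$; in the second the same is required of $-g$. For $\alpha\in[-\infty,+\infty]$, write $f_K^\alpha$ for the function equal to $f$ on $K$ and to $\alpha$ elsewhere.

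\begin{defi}[\cite{ZCO16}]
For $0<M\le+\infty$, the {\bf lower}, {\bf upper} and {\bf average approximations} of $f_K$ are
\[
 L^M_\lambda(f_K)=C^l_\lambda(f_K^M),\qquad
 U^M_\lambda(f_K)=C^u_\lambda(f_K^{-M}),\qquad
 A^M_\lambda(f_K)=\tfrac12\big(L^M_\lambda(f_K)+U^M_\lambda(f_K)\big).
\]
When $M=+\infty$ they are considered only on the convex hull $\co[K]$. For finite $M$ and $\tau>0$, the {\bf mixed average approximation} is
\[
 (SA)^M_{\tau,\lambda}(f_K)=\tfrac12\big(C^u_\tau(L^M_\lambda(f_K))+C^l_\tau(U^M_\lambda(f_K))\big).
\]
\end{defi}

\noindent
The approximation theorem bounds $|A^M_\lambda(f_K)(x)-f(x)|$ in terms of how far from $x$ one must go to surround it by samples. The proof in \cite{ZCO16} selects convex combinations at which the envelopes are attained, derives a priori bounds for their moments, and turns these into error bounds by the Cauchy--Schwarz and Jensen inequalities. A second moment calculation treats $C^{1,1}$ functions, and an exchange argument locates the generating points when $M$ is finite. Stability is obtained from four lemmas involving an auxiliary distance-like function. Two other routes to stability, one through Moreau envelopes, are mentioned there but not carried out. The sequel \cite{ZCO18} refers to \cite{ZCO16} for the proofs (see also the survey \cite{OCZ20}), and we know of no later simplification.

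\medskip\noindent
Our approach is to estimate the function before taking its envelope. If $f$ differs from an affine function by at most $\varepsilon+c|\cdot-x|^2$ with $c\le\lambda$, then, up to affine terms, both $\lambda|\cdot-x|^2\pm f$ lie between \emph{non-negative multiples of the same paraboloid}. Such multiples can be taken outside the convex envelope, and the error estimate can then be read off. No minimising combination has to exist, be estimated or be located. For finite $M$ and for stability, we use in the same spirit that the transforms are extremal among semiconvex minorants and semiconcave majorants.

\medskip\noindent
Several ingredients come from earlier work. The quantity $v(x)$ below is the number $B_0$ of \cite[Section 5]{ZCO16}. The cancellation of $\lambda B_0$ in the average is due to that paper, as is the use of a chord of $\R^n\setminus K$ for finite $M$. Majorising the increments of $f$ by a paraboloid is the classical device of Korovkin \cite{Kor53} and of Shisha and Mond \cite{SM68} for positive linear operators, which Gal and Niculescu \cite{GN23} have applied to monotone sublinear ones. Our $C^{1,1}$ estimate is the analogue of the sharp bound for linear interpolation on a simplex \cite{Kil96,Wal98}, and for finite $K$ the minimisation defining $v$ is the one that characterises Delaunay triangulations \cite{Raj94,CX04}. Lemma \ref{Lem.Lip} is the familiar argument for Landau's inequality between derivatives. None of the theorems of these papers is used in our proofs.

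\medskip\noindent
Section \ref{Sec.Not} contains the elementary facts we need. The error estimates are stated in Section \ref{Sec.Apr} and the stability results in Section \ref{Sec.Hau}, each followed by a comparison with \cite{ZCO16}. Section \ref{Sec.Prf} gives the proofs.

\section{Notation and Preliminaries}\label{Sec.Not}

Throughout, $K\subset\R^n$ is non-empty and closed, $f:\R^n\to\R$ is bounded, $\lambda>0$ and $q_x(y)=|y-x|^2$. For $x\in\co[K]$ and a function $g:K\to\R$ with an affine minorant, put
\begin{equation}\label{Eq.Co}
 \co_K[g](x)=\inf\Big\{\sum_i t_i\,g(y_i):\ y_i\in K,\ t_i\ge0,\ \sum_i t_i=1,\ \sum_i t_iy_i=x\Big\},
\end{equation}
the sums being finite. This is the usual formula for the convex envelope of $g$ extended by $+\infty$ \cite[Section 5]{Roc70}. Directly from \eqref{Eq.Co}, for $s\ge0$ and $\ell$ affine,
\begin{equation}\label{Eq.Rules}
 g\le h\ \Longrightarrow\ \co_K[g]\le\co_K[h],
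 \qquad \co_K[sg+\ell]=s\co_K[g]+\ell.
\end{equation}
Since $q_x-|\cdot|^2$ is affine and takes the value $-|x|^2$ at $x$, it follows that
\begin{equation}\label{Eq.Rep}
 L^\infty_\lambda(f_K)(x)=\co_K[\lambda q_x+f](x),\qquad
 U^\infty_\lambda(f_K)(x)=-\co_K[\lambda q_x-f](x).
\end{equation}

\begin{defi}
For $x\in\co[K]$, the convex density radius \cite{ZCO16} and the least variance at $x$ are
\[
 r_c(x)=\inf\{r\ge0:\ x\in\co[K\cap\bar B(x;r)]\},\qquad v(x)=\co_K[q_x](x).
\]
\end{defi}

\noindent
Note that $r_c=0$ on $K$. Using points of $K\cap\bar B(x;r)$ in \eqref{Eq.Co} and letting $r\downarrow r_c(x)$ gives
\begin{equation}\label{Eq.Var}
 0\le v(x)\le r_c^2(x).
\end{equation}

\noindent
A function $u$ is $2\lambda$-semiconvex if $u+\lambda|\cdot|^2$ is convex, and $2\lambda$-semiconcave if $-u$ is $2\lambda$-semiconvex. Thus \eqref{Eq.Tr} says that
\begin{equation}\label{Eq.Ext}
\begin{split}
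 &C^l_\lambda(g)\text{ is the greatest $2\lambda$-semiconvex minorant of }g,\\
 &C^u_\lambda(g)\text{ is the least $2\lambda$-semiconcave majorant of }g.
\end{split}
\end{equation}
Both transforms preserve order and commute with the addition of constants. Hence neither increases the uniform distance between two bounded functions.

\medskip\noindent
For uniformly continuous $f$, let $\omega_f(t)=\sup\{|f(y)-f(z)|:|y-z|\le t\}$, and let $\omega$ be the least concave majorant of $\omega_f$. The function $\omega$ is continuous and non-decreasing on $[0,\infty)$, with $\omega(0)=0$ \cite[Chapter 2, Section 6]{DL93}.

\section{Approximations and Interpolations}\label{Sec.Apr}

All our error estimates are instances of the following comparison.

\begin{lema}\label{Lem.Cmp}
Let $x\in\co[K]$, $\varepsilon\in\R$ and $0\le c\le\lambda$, and let $\ell$ be affine. If $|f-\ell|\le\varepsilon+c\,q_x$ on $K$, then
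\[
 |A^\infty_\lambda(f_K)(x)-\ell(x)|\le\varepsilon+c\,r_c^2(x).
\]
\end{lema}

\noindent
For example, $c=0$ and $\ell=\frac12(\sup_Kf+\inf_Kf)$ give the weak maximum principle $\inf_Kf\le A^\infty_\lambda(f_K)\le\sup_Kf$ of \cite[Theorem 3.4]{ZCO16}. Other choices give the approximation theorem, which we state first for $M=+\infty$.

\begin{teo}\label{Thm.Main}
Let $f$ be bounded and uniformly continuous, let $K$ be non-empty and closed, and let $x\in\co[K]$.
\begin{itemize}
\item[(i)] If $a,b\ge0$ and $\omega(t)\le at+b$ for $t\ge0$, then for every $\lambda>0$,
\[
 |A^\infty_\lambda(f_K)(x)-f(x)|\le
 \omega\bigg(\max\bigg\{r_c(x),\ \frac{a}{2\lambda}+\sqrt{\frac{b}{2\lambda}}\bigg\}\bigg).
\]
\item[(ii)] If $f$ is $L$-Lipschitz, then for every $\lambda>0$,
\[
 |A^\infty_\lambda(f_K)(x)-f(x)|\le\max\Big\{Lr_c(x),\ \frac{L^2}{2\lambda}\Big\}.
\]
\item[(iii)] If $f$ is differentiable and $Df$ is $L$-Lipschitz, then for $\lambda\ge L/2$,
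\[
 |A^\infty_\lambda(f_K)(x)-f(x)|\le\frac L2\,r_c^2(x).
\]
In particular, $A^\infty_\lambda(f_K)$ is then an interpolation: it equals $f$ on $K$.
\end{itemize}
\end{teo}

\noindent
When the unsampled region is bounded, a large finite $M$ needs no new estimate, because it produces the same function.

\begin{teo}\label{Thm.Fin}
Let $K=\R^n\setminus\Omega$, where $\Omega$ is a bounded open set of diameter $d_\Omega$, and let $|f|\le A_0$. If $M\ge A_0+\lambda d_\Omega^2/4$, then
\[
 A^M_\lambda(f_K)=A^\infty_\lambda(f_K)\quad\text{on }\co[K]=\R^n.
\]
Hence, for uniformly continuous $f$, all parts of Theorem \ref{Thm.Main} hold for $A^M_\lambda(f_K)$ at every $x\in\R^n$.
\end{teo}

\begin{coro}\label{Cor.Ball}
Let $f$ be uniformly continuous with $|f|\le A_0$, let $K\subset B(0;R)$ be non-empty and compact, and put $K_R=K\cup\{y:|y|\ge R\}$. If $M\ge A_0+\lambda R^2$, then $A^M_\lambda(f_{K_R})$ satisfies the estimates of Theorem \ref{Thm.Main} on $\co[K]$, with $r_c$ taken relative to either $K_R$ or $K$. In case (iii) it equals $f$ on $K_R$.
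\end{coro}

\begin{nota}
These three statements contain Theorem 3.6, Theorem 3.7 and Corollary 3.9 of \cite{ZCO16}, respectively. The bounds stated there in cases (i)--(iii) are
\[
 \omega\Big(r_c(x)+\frac a\lambda+\sqrt{\frac{2b}{\lambda}}\Big),\qquad
 Lr_c(x)+\frac{L^2}{\lambda},\qquad
 \frac L4\Big(\frac{\lambda+L/2}{\lambda-L/2}+1\Big)r_c^2(x)\quad(\lambda>L),
\]
and each is at least as large as ours. The hypotheses there are also stronger. They are, in turn, that $K$ is compact, that $M>A_0+\lambda d_\Omega^2$, and that $M>A_0+\lambda(R+r)^2$, where $0<r<R$, $K\subset\bar B(0;r)$ and $f$ is constant outside $B(0;r)$.
\end{nota}

\section{Hausdorff Stability and Regularity}\label{Sec.Hau}

We derive stability from Lipschitz regularity, so we state the latter first.

\begin{lema}\label{Lem.Lip}
If $g:\R^n\to[\alpha,\beta]$, then $C^u_\lambda(g)$ takes values in $[\alpha,\beta]$ and is Lipschitz with constant $\Lambda=2\sqrt{\lambda(\beta-\alpha)}$.
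\end{lema}

\noindent
In the next two statements, $K$ and $E$ are non-empty closed sets with finite Hausdorff distance
\[
 \delta=\dist_{\mathcal H}(K,E)=\max\Big\{\sup_{y\in K}\dist(y;E),\ \sup_{z\in E}\dist(z;K)\Big\}.
\]

\begin{teo}\label{Thm.Hau}
If $f:\R^n\to[\alpha,\beta]$ is uniformly continuous, then on $\R^n$
\[
 |C^u_\lambda(f_K^\alpha)-C^u_\lambda(f_E^\alpha)|\le2\sqrt{\lambda(\beta-\alpha)}\,\delta+\omega_f(\delta).
\]
\end{teo}

\begin{coro}\label{Cor.Hau}
Let $f$ be uniformly continuous with $|f|\le M<\infty$, and let $T$ be any of $L^M_\lambda$, $U^M_\lambda$, $A^M_\lambda$ and $(SA)^M_{\tau,\lambda}$. Then on $\R^n$
\[
 |T(f_K)-T(f_E)|\le2\sqrt{2\lambda M}\,\delta+\omega_f(\delta).
\]
Thus $K\mapsto T(f_K)$ is uniformly continuous from the Hausdorff distance to the uniform norm, and it is Lipschitz if $f$ is.
\end{coro}

\begin{nota}
Corollary \ref{Cor.Hau} contains \cite[Theorem 4.12]{ZCO16}. For $0<f\le M$, Theorem \ref{Thm.Hau} with $[\alpha,\beta]=[0,M]$ gives
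\[
 |C^u_\lambda(f\chi_K)-C^u_\lambda(f\chi_E)|\le2\sqrt{\lambda M}\,\delta+\omega_f(\delta),
\]
where $\chi_K$ is the characteristic function of $K$. This implies \cite[Theorem 4.10]{ZCO16}, because $\omega_f\le2\sqrt M\,\omega_{\sqrt f}$. It also implies \cite[Corollary 4.11]{ZCO16}, where $f$ is $L$-Lipschitz with $\inf f>0$ and the last term is $L\delta\sqrt{M/\inf f}\ge L\delta$.
\end{nota}

\section{Proofs of the Main Results}\label{Sec.Prf}

\noindent{\bf Proof of Lemma \ref{Lem.Cmp}:}
For either sign, we have on $K$
\[
 (\lambda-c)q_x-\varepsilon\ \le\ \lambda q_x\pm(f-\ell)\ \le\ (\lambda+c)q_x+\varepsilon.
\]
Apply $\co_K[\,\cdot\,](x)$. Since $\lambda\pm c\ge0$, the rules \eqref{Eq.Rules} give
\[
 (\lambda-c)v(x)-\varepsilon\ \le\ \co_K[\lambda q_x\pm f](x)\mp\ell(x)\ \le\ (\lambda+c)v(x)+\varepsilon.
\]
The two numbers in the middle therefore differ by at most $2(\varepsilon+c\,v(x))$. By \eqref{Eq.Rep}, their difference is $2\big(A^\infty_\lambda(f_K)(x)-\ell(x)\big)$. Now use \eqref{Eq.Var}. \hfill\qed

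\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Main}.} \textit{Part (i)}:
Take any $s$ larger than the maximum in the statement. Then $s>r_c(x)$, and
\[
 2\lambda s^2\ge as+s\sqrt{2\lambda b}\ge as+b\ge\omega(s).
\]
Let $m\ge0$ be the slope of a supporting line of the concave, non-decreasing function $\omega$ at $s$, and put $c=m/(2s)$. Since $2s(t-s)\le t^2-s^2$,
\[
 \omega(t)\le\omega(s)+m(t-s)\le\omega(s)+c\,(t^2-s^2),\qquad t\ge0.
\]
At $t=0$ the first inequality gives $ms\le\omega(s)\le2\lambda s^2$, so $c\le\lambda$. As $|f(y)-f(x)|\le\omega(|y-x|)$, Lemma \ref{Lem.Cmp} applies with $\ell\equiv f(x)$ and $\varepsilon=\omega(s)-cs^2$. It yields
\[
 |A^\infty_\lambda(f_K)(x)-f(x)|\le\omega(s)+c\,\big(r_c^2(x)-s^2\big)\le\omega(s).
\]
Let $s$ decrease to the maximum in the statement.

\medskip\noindent
\textit{Part (ii)}: Here $\omega(t)\le Lt$. Apply Part (i) with $a=L$ and $b=0$.

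\medskip\noindent
\textit{Part (iii)}: For $\ell(y)=f(x)+Df(x)\cdot(y-x)$, Taylor's formula gives $|f-\ell|\le\frac L2q_x$. Apply Lemma \ref{Lem.Cmp} with $\varepsilon=0$ and $c=L/2$. The interpolation property follows because $r_c=0$ on $K$. \hfill\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Fin}:}
Let $x\in\Omega$. A line through $x$ meets $\partial\Omega\subset K$ on both sides of $x$, at distances $s,t>0$ with $s+t\le d_\Omega$. The point $x$ is the convex combination of these two points with weights $t/(s+t)$ and $s/(s+t)$. Hence $x\in\co[K]$, and by \eqref{Eq.Rep},
\[
 L^\infty_\lambda(f_K)(x)\le A_0+\lambda\,\frac{ts^2+st^2}{s+t}
 =A_0+\lambda st\le A_0+\frac{\lambda d_\Omega^2}{4}\le M.
\]
On $K$ we have $L^\infty_\lambda(f_K)\le f$. So $L^\infty_\lambda(f_K)$ is a $2\lambda$-semiconvex minorant of $f_K^M$, and \eqref{Eq.Ext} gives $L^\infty_\lambda(f_K)\le L^M_\lambda(f_K)$. The reverse inequality holds because $f_K^M\le f_K^\infty$. Replacing $f$ by $-f$ shows that the upper approximations agree as well. \hfill\qed

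\bigskip
\noindent{\bf Proof of Corollary \ref{Cor.Ball}:}
Apply Theorem \ref{Thm.Fin} to $\Omega=B(0;R)\setminus K$, whose diameter is at most $2R$. Since $K\subset K_R$, the radius $r_c(x)$ relative to $K_R$ is at most the radius relative to $K$. \hfill\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{Lem.Lip}:}
Put $u=C^u_\lambda(g)$. Constants are $2\lambda$-semiconcave, so $\alpha\le g\le u\le\beta$ by \eqref{Eq.Ext}. For each $x$, the finite concave function $u-\lambda q_x$ has a supporting plane at $x$. Thus there is $p\in\R^n$ with
\[
 u(x+h)\le u(x)+p\cdot h+\lambda|h|^2,\qquad h\in\R^n.
\]
The choice $h=-p/(2\lambda)$ gives $\alpha\le\beta-|p|^2/(4\lambda)$, that is, $|p|\le\Lambda$. Hence $u(x+h)-u(x)\le\Lambda|h|+\lambda|h|^2$ for all $x$ and $h$. Summing this over $N$ equal steps from $x$ to $y$ gives $u(y)-u(x)\le\Lambda|y-x|+\lambda|y-x|^2/N$. Let $N\to\infty$. \hfill\qed

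\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Hau}:}
Put $u=C^u_\lambda(f_E^\alpha)$ and $\eta=\Lambda\delta+\omega_f(\delta)$, with $\Lambda$ as in Lemma \ref{Lem.Lip}. Given $y\in K$, choose $z\in E$ with $|y-z|\le\delta$. By that lemma,
\[
 f(y)\le f(z)+\omega_f(\delta)\le u(z)+\omega_f(\delta)\le u(y)+\eta.
\]
Outside $K$ we have $f_K^\alpha=\alpha\le u$. So $u+\eta$ is a $2\lambda$-semiconcave majorant of $f_K^\alpha$, and \eqref{Eq.Ext} gives $C^u_\lambda(f_K^\alpha)\le u+\eta$. Now exchange $K$ and $E$. \hfill\qed

\bigskip
\noindent{\bf Proof of Corollary \ref{Cor.Hau}:}
Theorem \ref{Thm.Hau} with $[\alpha,\beta]=[-M,M]$, applied to $f$ and to $-f$, gives the bound for $U^M_\lambda$ and for $L^M_\lambda$. The bound is preserved by averaging and by the transforms $C^u_\tau$ and $C^l_\tau$, which do not increase uniform distances. \hfill\qed

\begin{nota}
It is left open in \cite[Remark 5.1]{ZCO16} whether estimate (i) holds for compact $K$ and finite $M$. The following example, which is independent of the proofs above, shows that it can fail for all $\lambda>0$ and all finite $M>0$. Take
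\[
 K=\{(\pm\sqrt{1-t},\,t^2):0\le t\le1\}\subset\R^2,\qquad f\equiv1,
\]
so that $0\in\co[K]$ and $\omega\equiv0$. With $g_\pm=\lambda|\cdot|^2+(M\pm1)\chi_{\R^2\setminus K}$, the definitions give
\[
 A^M_\lambda(f_K)(0)=1+\tfrac12\big(\co[g_-](0)-\co[g_+](0)\big).
\]
The origin is the convex combination of $(\pm\sqrt{1-t},t^2)$ and $(0,-1)$ with weights proportional to $\frac12,\frac12,t^2$. For small $t>0$ this shows that $\co[g_+](0)\le\lambda-\lambda t+O(t^2)<\lambda$. Since $g_+$ is lower semicontinuous and grows superlinearly, $\co[g_+](0)$ is attained by some convex combination \cite[Corollary 3.47]{RW98}. This combination puts a weight $w>0$ outside $K$, since otherwise it could use only $(\pm1,0)$ and would have value $\lambda$. Using it for $g_-$ gives $\co[g_-](0)\le\co[g_+](0)-2w$. Hence $A^M_\lambda(f_K)(0)\le1-w<f(0)$.
\end{nota}

\end{document}
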